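# Singular Potentials with Minimal Assumptions

Claude

*Autonomous unpublished manuscript*

## Abstract

Nishikawa classified the power and the sign of the potential $V=\Delta u/u$ for spherically symmetric eigenfunctions $u$ with a logarithmic-exponential expansion. We remove the symmetry and the expansion, and find sharp thresholds. Let $u$ be a smooth real function on $\mathbb R^N$, $N\ge2$, with no zero in some small open cone at the origin. Then either $V$ is smooth near the origin, even across the zeros of $u$, or $\limsup_{x\to0}|x|^2V\ge2N$. The constant is optimal, and no lower bound on $V$ is assumed. For singular sets of codimension $d\ge2$ the optimal constant is $2d$. We also determine the exact loss of derivatives for eigenfunctions of finite smoothness, and treat the long distance limit.

## 1 Introduction

Elliptic regularity says that a smooth potential has smooth eigenfunctions. This article asks the converse question, raised in [1, 2]: how singular can a potential be if it has one regular eigenfunction? For a smooth eigenfunction that does not oscillate infinitely often at the point, the weakest possible singularity turns out to be the repulsive potential $2N/|x|^2$.

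Section 2 reviews earlier work. Section 3 sets up the problem and proves the lemmas. Section 4 gives the classification, first at short and then at long distances. Section 5 shows why the hypotheses are needed.

## 2 Overview

The first subject is the radial problem. Nishikawa [1, 2] took $u=R(r)$ of class $C^2$ in $r$ or in $1/r$, with an expansion built from powers, logarithms and exponentials. Writing $V\sim r^\nu$, and neglecting logarithms, the conclusion has two parts.

- There is a gap: $-2<\nu<-1$ does not occur at the origin, and $-3<\nu<-2$ does not occur at infinity.
- There is a sign rule: in physical dimensions, the potentials on the strong side of the gap are repulsive.

Hardy fields give a rigorous setting for such one-variable asymptotics [3]. In one variable a non-oscillating eigenfunction has no zeros near the singular point, so the main difficulty of the general problem is absent.

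The second subject is the direct problem, where $V$ is given. For regular coefficients, the leading term of a solution at a zero is a harmonic polynomial [4]. Jerison and Kenig [5] proved that for $N\ge3$ and $V\in L^{N/2}_{\rm loc}$, a nonzero solution on a connected domain has no zero of infinite order.

The third subject is division across zero sets. Brelot and Choquet [6] showed that every nonconstant factor of a harmonic polynomial changes sign. Murdoch [7] showed that a harmonic polynomial divides every polynomial vanishing on its zeros. Logunov and Malinnikova [8] extended this to the division of analytic functions by harmonic functions. De Silva and Savin [9] obtained higher regularity of ratios at a smooth boundary by approximating the numerator with polynomial multiples of the denominator. The work closest to ours in method is that of Vita [10]. It combines this approximation with Murdoch's lemma to prove Schauder estimates, across singular zeros, for the ratio of two solutions of one given elliptic equation.

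The last subject is the present one. Here no equation with regular coefficients is given for either the numerator $\Delta u$ or the denominator $u$. Proposition 4 uses the approximation scheme of [9, 10], but the near-harmonicity of $u$ has to be recovered at each scale. The sharp constants come from Lemma 2, a quantitative form of the Brelot–Choquet theorem. To our knowledge Lemma 2, Proposition 6 and Theorems 1–3 are new.

## 3 Smoothness and the Inverse Square Singularity

We consider $\Delta u=Vu$ in $\mathbb R^N$, $N\ge2$, with $u$ real and the energy absorbed in $V$. The example of [1] is the relativistic equation with an electrostatic potential $\phi$. In units $\hbar=c=1$ it has
$$V=m_0^2-(E-e\phi)^2 .\tag{1}$$

We regard $u$ as given and define $V=\Delta u/u$ on $\{u\ne0\}$. All bounds and limits for $V$ refer to this set. We say that $V$ is *smooth near a point* if it is the restriction of a $C^\infty$ function on a neighbourhood of that point. We put $r=|x|$ and
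$$\kappa=\limsup_{x\to0}|x|^2V(x).$$

The one-dimensional case indicates what to expect. At a simple zero, $u''/u$ is smooth or has a simple pole. At a zero of order $m\ge2$ it behaves like $m(m-1)/x^2$. Either singularity is repulsive on at least one side. In several variables, however, $V$ has the form $0/0$ along a zero set that may itself be singular.

A zero of $u$ is *regular* if $\nabla u\neq0$ there. If $\Delta u\ne0$ at a regular zero, then on one side of the zero set $V$ exceeds a positive multiple of the inverse distance to it. Hence:

(R) If $V^+$ is bounded, or merely integrable, near a regular zero, then $\Delta u=0$ at that zero.

The *leading term* of $u$ at $b$ is the first nonzero homogeneous term $P$ of its Taylor expansion. Its degree $m$ is the *order* of $u$ at $b$. Since $t^{-m}u(b+tx)\to P(x)$ in $C^2_{\rm loc}$,
$$t^2V(b+tx)\to\frac{\Delta P(x)}{P(x)}\qquad(t\to0,\ P(x)\neq0).\tag{2}$$

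We say that $u$ satisfies the *cone condition* if it has no zero in some set $\{r\omega:0<r<r_0,\ \omega\in D\}$, with $D\subset S^{N-1}$ open and nonempty. Every function of finite order at $0$ satisfies it. So do the nonzero functions of [1], including those with an essential singularity.

### Polynomials

Every real polynomial $P\neq0$ factors as
$$P=P_1P_2,\qquad P_2\ge0,\tag{3}$$
where $P_1$ is, up to a constant, the product of those irreducible factors that change sign and have odd multiplicity. If $P$ is homogeneous, so are $P_1$ and $P_2$, and $\deg P_2$ is even.

We use the following standard fact [11, Theorem 4.5.1]: an irreducible real polynomial that changes sign divides every polynomial vanishing on its real zeros.

**Lemma 1** (after [6, 7]). *If $P_2$ is constant, then $P$ divides every polynomial $G$ that vanishes at the regular zeros of $P$. This applies in particular when $P$ is harmonic.*

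*Proof.* Write $P=F\tilde P$ with $F$ irreducible, and choose $i$ with $\partial_iF\not\equiv0$. Then $G\tilde P\,\partial_iF$ vanishes on $\{F=0\}$, so $F$ divides it. As $F$ divides neither $\tilde P$ nor $\partial_iF$, it divides $G$. The factors $F$ are distinct, so $P$ divides $G$.

Now let $P$ be harmonic, and denote top-degree parts by primes. If $\deg P_2>0$, then $P'$ is orthogonal on the sphere to $P_1'$, which has lower degree. This is impossible, because $P'P_1'=(P_1')^2P_2'\ge0$. ∎

**Lemma 2.** *Let $P$ be homogeneous of degree $m$ and not harmonic, and suppose that $|x|^2P\Delta P\le cP^2$. Then $m\ge2$ and*
$$c\ \ge\ \Lambda_m:=2(2m+N-4)\ \ge\ 2N .$$
*If $c=\Lambda_m$, then $P=|x|^2H$ with $H$ harmonic.*

*Proof.* Clearly $m\ge2$. By (R), $\Delta P$ vanishes at the regular zeros of $P$. If $P_2$ were constant, $P$ would divide $\Delta P$ by Lemma 1, forcing $\Delta P=0$. Thus $k:=\deg P_1\le m-2$.

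Let $p,p_1,p_2$ be the restrictions of $P,P_1,P_2$ to the unit sphere, and put $\lambda_j=j(j+N-2)$. The hypothesis reads
$$p\,\big(\Delta_Sp+(\lambda_m-c)p\big)\le0 .$$
We use a regularized Picone identity. For $\varepsilon>0$ put
$$\varphi=\frac{p_1}{p_2+\varepsilon},\qquad \sigma=\frac{\varepsilon}{p_2+\varepsilon}\in(0,1],\qquad Y=\frac{p_1\nabla p_2}{p_2+\varepsilon}.$$
On the dense set $\{p_2>0\}$, $\varphi$ is a positive multiple of $p$. Integration over the sphere therefore gives
$$(\lambda_m-c)\int p\varphi\le\int\nabla p\cdot\nabla\varphi .$$
Here $p\varphi=(1-\sigma)p_1^2$, and
$$\nabla p\cdot\nabla\varphi=(1-\sigma)|\nabla p_1|^2+\sigma\,\nabla p_1\cdot Y-|Y|^2\le|\nabla p_1|^2-\tfrac12|Y|^2,$$
because $1-\sigma+\sigma^2/2\le1$. Letting $\varepsilon\to0$, we obtain
$$(\lambda_m-c)\int p_1^2+\frac12\int\frac{p_1^2|\nabla p_2|^2}{p_2^2}\le\int|\nabla p_1|^2\le\lambda_k\int p_1^2 .\tag{4}$$
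The last inequality holds because $p_1$ is a sum of spherical harmonics of degree at most $k$. Hence $c\ge\lambda_m-\lambda_{m-2}=\Lambda_m$.

If $c=\Lambda_m$, then (4) forces $k=m-2$, $p_2$ constant, and $p_1$ a spherical harmonic of degree $k$. This gives $P=|x|^2H$. ∎

### Essential singularities

The next lemma is a standard comparison argument.

**Lemma 3.** *Let $u$ be continuous near $0$, of class $C^2$ away from $0$, and satisfy the cone condition.*

*(a) If $\kappa<\infty$, then $|u|\ge\varepsilon r^\gamma$ near $0$ along some ray, for some $\varepsilon,\gamma>0$.*

*(b) If $u=O(\exp(-br^{-\beta}))$ with $b,\beta>0$, then $\limsup_{x\to0} r^{2\beta+2}V\ge b^2\beta^2$.*

*(c) If $u$ has no zero in a punctured ball and $u=O(r^\gamma)$ with $\gamma>0$, then $\kappa\ge\gamma(\gamma+N-2)$.*

*Proof.* We may assume that $u>0$ on a closed truncated cone over a spherical cap, apart from the vertex. Let $\psi\ge0$ be the first Dirichlet eigenfunction of the cap, with eigenvalue $\mu$. In (c), use the whole sphere, with $\psi=1$ and $\mu=0$.

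Suppose that $h(r)>0$, $h(0+)=0$, and $U:=\Delta h/h-\mu/r^2\ge\max(V,0)$ in the cone, which we may shorten. For small $\varepsilon$, the function $w=\varepsilon h\psi-u$ is nonpositive on the boundary and satisfies $\Delta w\ge Uw$. It is subharmonic where it is positive, so $w\le0$. Thus $u\ge\varepsilon h\psi$.

For (a), take $h=r^\gamma$ with $\gamma$ large. If (b) failed, we could take $h=\exp(-b'r^{-\beta})$ for some $0<b'<b$. If (c) failed, we could take $h=r^{\gamma'}$ for some $0<\gamma'<\gamma$. Either choice contradicts the assumed decay. ∎

Parts (b) and (c) give the short distance table of [1] as lower bounds, without symmetry or expansion.

### Division

For non-integer $s$, $C^s$ denotes the Hölder space. We write $B_\rho$ for the ball of radius $\rho$ about $0$.

**Proposition 4.** *Let $m\ge0$ be an integer, let $s>m+2$ be a non-integer, and let $A\ge1$. There is $\rho_0=\rho_0(N,m,s,A)\in(0,1/4)$ with the following property. Suppose that on $B_1$:*

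*(a) $\|u\|_{C^s}\le A$, $\|f\|_{C^{s-2}}\le A$, and $\max_{|\alpha|\le m}|\partial^\alpha u|\ge1/A$ everywhere;*

*(b) $|\Delta u|\le|f|+A|u|$, and $f=0$ at every regular zero of $u$;*

*(c) $|f|\le\rho^{m-3/2}$ on $B_{2\rho}$, for some $\rho\le\rho_0$.*

*Then $f/u$ extends to a function in $C^{s-m-2}(B_{\rho/2})$, with norm bounded in terms of $N,m,s,A,\rho$.*

*Proof.* Put $K=\lfloor s\rfloor$. Let $\mathcal P_k$ be the polynomials of degree at most $k$, and let $\|\cdot\|_{x,r}$ be the supremum norm on the ball $B(x,r)$. By compactness of unit spheres in finite dimensions,
$$\|P\|_{x,r}\|S\|_{x,r}\le C_1\|PS\|_{x,r}\qquad(P\in\mathcal P_K,\ S\in\mathcal P_{2K}).\tag{5}$$

Let $x\in B_{1/2}$. By (a), the Taylor polynomial of degree $K$ of $u$ at $x$ has norm at least a constant times $r^m$ on $B(x,r)$. It differs from $u$ there by $O(r^s)$. So, for some $c_0>0$ and all small $r$,
$$\|uS\|_{x,r}\ge c_0r^m\|S\|_{x,r}\qquad(S\in\mathcal P_K).\tag{6}$$

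For $S\in\mathcal P_{2K}$ let $S^*$ be its truncation to degree $K$. Choose $C_2$ so that $\|S\|_{0,1}\le C_1$ implies $\|S^*\|_{0,1}\le C_2$ and $\|S-S^*\|_{0,\theta}\le C_2\theta^{K+1}$ for all $\theta\le1$. Fix $\theta\le1/2$ with $C_2\theta^{K+3}<\theta^s$, and put $C_3=C_2/c_0$.

*Step 1: one change of scale.* We claim that there is $\delta>0$, depending only on $N,m,s,A$, with the following property. If (a) and (b) hold, $x\in B_{1/2}$, $Q\in\mathcal P_K$, and
$$r\le\delta,\qquad r^s/\delta\le a\le\delta r^m,\qquad r^2\|Q\|_{x,r}\le\delta,\qquad r^2\|f-uQ\|_{x,r}\le a,\tag{7}$$
then some $Q^*\in\mathcal P_K$ satisfies
$$(\theta r)^2\|f-uQ^*\|_{x,\theta r}\le\theta^sa,\qquad r^2\|Q^*-Q\|_{x,r}\le C_3\,a\,r^{-m}.\tag{8}$$

Suppose not, and take counterexamples indexed by $j$, with $\delta_j\to0$. Put $M_j=\|u_j\|_{x_j,r_j}\ge c_0r_j^m$, and
$$\tilde u_j(y)=\frac{u_j(x_j+r_jy)}{M_j},\qquad q_j(y)=r_j^2Q_j(x_j+r_jy),\qquad g_j(y)=\frac{r_j^2}{a_j}(f_j-u_jQ_j)(x_j+r_jy).$$

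On each fixed ball, $\tilde u_j$ differs from an element of $\mathcal P_K$ by $O(r_j^{s-m})$ in $C^2$. Replacing $f_j$ and $u_j$ by their Taylor polynomials shows that $g_j$ differs from an element of $\mathcal P_{2K}$ by $O(r_j^s/a_j)=O(\delta_j)$. Along a subsequence, therefore,
$$\tilde u_j\to P\in\mathcal P_K\ \text{ in }C^2_{\rm loc},\qquad g_j\to G\in\mathcal P_{2K}\ \text{ locally uniformly},$$
with $\|P\|_{0,1}=1$ and $\|G\|_{0,1}\le1$.

By (b) and (7), on $B_1$ we have
$$|\Delta\tilde u_j|\le(a_j/M_j)|g_j|+\big(|q_j|+Ar_j^2\big)|\tilde u_j|\to0 .$$
So $P$ is harmonic. Every regular zero of $P$ in $\mathbb R^N$ is a limit of regular zeros of $\tilde u_j$, and $g_j$ vanishes at those. By Lemma 1, $G=PS$ for some $S\in\mathcal P_{2K}$, and $\|S\|_{0,1}\le C_1$ by (5).

Define
$$Q_j^*(x_j+r_jy)=Q_j(x_j+r_jy)+\frac{a_j}{M_jr_j^2}S^*(y).$$
The second inequality in (8) holds by the choice of $C_3$. Replacing $Q_j$ by $Q_j^*$ turns $g_j$ into $g_j-\tilde u_jS^*$, which tends to $P(S-S^*)$. The limit is at most $C_2\theta^{K+1}<\theta^{s-2}$ on $B_\theta$. So the first inequality holds for large $j$, a contradiction.

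*Step 2: iteration.* We may take $\delta$ so small that (6) holds for $r\le\delta$. Choose $\rho_0<1/4$ with $\max(1,C_3)\rho_0^{1/2}\le\delta$. For $x\in B_\rho$ put
$$r_k=\theta^k\rho,\qquad a_k=\theta^{ks}\rho^{m+1/2},\qquad Q_{x,0}=0.$$
The first two conditions in (7) hold for every $k$. The last two hold for $k=0$, by (c). They pass from $k$ to $k+1$ with $Q_{x,k+1}=Q_{x,k}^*$, by (8) and because $\theta^2(\delta+C_3\rho^{1/2})\le\delta$. With $\tau=s-m-2>0$ we obtain
$$\|f-uQ_{x,k}\|_{x,r_k}\le Cr_k^{s-2},\qquad\|Q_{x,k+1}-Q_{x,k}\|_{x,r_k}\le Cr_k^\tau.\tag{9}$$

*Step 3: regularity.* Put $h=f/u$. If $y\in B_\rho$ and $u(y)\ne0$, then (9) gives $Q_{y,k}(y)\to h(y)$. Summing the differences, we get $|h(y)|\le C$ and $|h(y)-Q_{y,k}(y)|\le Cr_k^\tau$.

If also $x\in B_\rho$ and $|x-y|\le r_k/2$, then (9) gives $|u(Q_{x,k}-Q_{y,k})|\le Cr_k^{s-2}$ on $B(y,r_k/2)$. By (6), $|Q_{x,k}(y)-Q_{y,k}(y)|\le Cr_k^\tau$. Hence
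$$|h(y)-Q_{x,k}(y)|\le Cr_k^\tau .$$

By (a), the zeros of $u$ lie in countably many $C^1$ hypersurfaces, so they form a null set. Thus $h$ is bounded, and on every ball of radius $r$ in $B_\rho$ it is almost everywhere within $Cr^\tau$ of a polynomial of degree at most $K$. For non-integer $\tau<K+1$ this is Campanato's characterization of $C^\tau$ [12], and it gives the stated bound. ∎

**Corollary 5.** *Let $u\in C^\infty(\Omega)$ satisfy $|\Delta u|\le A|u|$ and $\max_{|\alpha|\le m}|\partial^\alpha u|\ge1/A$. Every smooth $g$ vanishing on $\{u=0\}$ equals $uh$ with $h$ smooth. For $\Omega'\Subset\Omega''\Subset\Omega$,*
$$\|h\|_{C^k(\Omega')}\le C\|g\|_{C^{k+m+1}(\Omega'')},\tag{10}$$
*where $C$ depends on $u$ only through $m$, $A$ and $\|u\|_{C^{k+m+3}(\Omega'')}$.*

*Proof.* Rescale small balls to $B_1$. Apply Proposition 4 with $s=k+m+5/2$, $\rho=\rho_0$ and $f=\rho_0^m\,g/\|g\|_{C^{s-2}}$. ∎

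We can now characterize regular potentials without any assumption on their size.

**Proposition 6.** *Let $u\in C^s$ have finite order $m$ at $0$, where $s=\infty$ or $s>m+2$ is a non-integer. Then $V$ extends to a $C^{s-m-2}$ function near $0$ if and only if*

*(i) the leading term of $u$ at $0$ is harmonic, and*

*(ii) $\Delta u=0$ at all regular zeros near $0$.*

*Proof.* Necessity follows from (2) and (R). For sufficiency we may assume $m\ge1$.

Let $s$ be finite. After a dilation, conditions (a) and (b) of Proposition 4 hold with $f=\Delta u$. By (i) and Taylor's theorem, $|f|\le C|x|^{m-1}$. So (c) holds for small $\rho$.

If $s=\infty$, the case $s=m+5/2$ gives $|\Delta u|\le A|u|$ near $0$. Now apply Corollary 5 with $g=\Delta u$. ∎

The loss of $m+2$ derivatives is exact. For a homogeneous harmonic polynomial $H_m$ of degree $m$,
$$\Delta(r^\gamma H_m)=\gamma(\gamma+2m+N-2)\,r^{\gamma-2}H_m .\tag{11}$$
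Thus $u=H_m(1+r^{s-m})$ is of class $C^s$, and its potential is a nonzero multiple of $r^{s-m-2}/(1+r^{s-m})$.

## 4 Main Results

We begin with the short distance limit.

**Theorem 1.** *Let $u$ be $C^\infty$ near $0$ and satisfy the cone condition. Then either $V$ is smooth near $0$, or*
$$\limsup_{x\to0}|x|^2V(x)\ge2N .$$
*More precisely, suppose that $V$ is not smooth near $0$ and $\kappa<\infty$. Then $u$ has finite order $m\ge2$ at $0$, and*
$$\kappa\ge2(2m+N-4).$$
*Equality is possible only if the leading term is $|x|^2$ times a harmonic polynomial.*

*Proof.* Assume $\kappa<\infty$. By Lemma 3(a), $u$ has finite order $m$. Let $P$ be its leading term. By (R), $\Delta u=0$ at the regular zeros near $0$ other than $0$ itself. If $0$ is a regular zero, the same holds there by continuity along the zero set.

If $P$ is harmonic, then $V$ is smooth near $0$ by Proposition 6. Otherwise, (2) gives $|x|^2P\Delta P\le cP^2$ for every $c>\kappa$, and Lemma 2 gives the remaining statements. ∎

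The same proof applies to $u\in C^s$ of order $m<s-2$, for non-integer $s$, with "smooth" replaced by $C^{s-m-2}$.

By (11), $u=|x|^2H_{m-2}$ attains equality for each $m\ge2$. For $u=\sum a_ix_i^2$ with $a_i>0$ we have $\kappa=2\sum a_i/\min a_i$, and $u=x_1^2$ has $\kappa=\infty$. So the set of possible values of $\kappa$ is exactly
$$\{0\}\cup[2N,\infty].$$

**Corollary 7** (powers and signs). *Let $u$ be as in Theorem 1, and let $V=c\,r^\nu(1+o(1))$ with $c\ne0$. The possible cases are exactly*
$$\begin{cases}\nu=0,2,4,\dots, & c\text{ of either sign},\\ \nu=-2, & c=2j(2j+2l+N-2)\ \text{ with integers } j\ge1,\ l\ge0,\\ \nu<-2, & c>0 .\end{cases}$$

*Proof.* If $\nu>-2$, then $V$ is smooth by Theorem 1. Its leading term $c|x|^\nu$ is then a polynomial, so $\nu$ is a nonnegative even integer.

If $\nu=-2$, then $u$ has finite order, and (2) gives $|x|^2\Delta P=cP$. Expand $P$ in terms $|x|^{2j}H_l$ and use (11).

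If $\nu<-2$ and $c<0$, Theorem 1 would make $V$ smooth, which is absurd.

The three cases are realized by the radial power series solution, by $|x|^{2j}H_l$, and by $\exp(-br^{-\beta})$ respectively. ∎

**Corollary 8** (converse of elliptic regularity).

*(a) If $u\in C^\infty$ has finite order at $0$ and $V^+\in L^{N/2}$ near $0$, then $V$ is smooth near $0$.*

*(b) Let $N\ge3$ and let $\Omega$ be connected. If $-\Delta+V$, with real $V\in L^{N/2}_{\rm loc}(\Omega)$, annihilates one nonzero $C^\infty$ function, then $V$ equals a $C^\infty$ function almost everywhere.*

*(c) Let $u$ be as in Theorem 1 and solve the relativistic equation with potential (1), for any real $\phi$. Then $(E-e\phi)^2$ is smooth near $0$.*

*Proof.* (a) Condition (ii) of Proposition 6 follows from (R). Also
$$\int_{B_1}\big(t^2V^+(tx)\big)^{N/2}dx=\int_{B_t}(V^+)^{N/2}\to0\qquad(t\to0).$$
By (2) and Fatou's lemma, $P\Delta P\le0$. So $P$ is harmonic by Lemma 2, and Proposition 6 applies.

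(b) We may take the solution to be real. It has finite order everywhere by [5], so (a) applies at every point.

(c) Here $V\le m_0^2$, so $\kappa\le0$. ∎

The exponent $N/2$ cannot be lowered, as $u=|x|^2$ shows.

We next allow singularities that are not isolated. Let $\Sigma$ be the closed set of points near which $V$ is not smooth.

**Theorem 2.** *Let $u\in C^\infty(\Omega)$ have finite order everywhere, and let $2\le d\le N$ be an integer. If $\Sigma$ has Hausdorff dimension less than $N-d+1$, then at every $a\in\Sigma$*
$$\limsup_{x\to a}\ \operatorname{dist}(x,\Sigma)^2\,V(x)\ge2d .$$
*Equality holds for $u=x_1^2+\dots+x_d^2$.*

*Proof.* Suppose instead that $V\le c\operatorname{dist}(x,\Sigma)^{-2}$ on an open set $O$ containing $a$, with $0\le c<2d$.

If $\Delta u\ne0$ at some regular zero, then $\Sigma$ contains a piece of hypersurface, which is excluded. So, by Proposition 6, the leading term $P_b$ is not harmonic at any $b\in\Sigma$.

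The order of $u$ is upper semicontinuous. Pass to a smaller open set $O$ around a point of $\Sigma\cap O$ of least order. Then all points of $\Sigma\cap O$ have the same order $m\ge2$. Put
$$L_b=\{v:\partial_vP_b\equiv0\}=\{v:\ v\cdot\nabla\partial^\alpha u(b)=0\text{ for all }|\alpha|=m-1\}.$$
Choose $b_0\in\Sigma\cap O$ at which the codimension $k\ge1$ of $L_b$ is largest. Choose $k$ derivatives of $u$ of order $m-1$ whose gradients are independent at $b_0$. After shrinking $O$ around $b_0$, their common zeros form a submanifold $X$ of codimension $k$ containing $\Sigma\cap O$. For $b\in\Sigma\cap O$ we have $L_b\subset T_bX$, and hence $L_b=T_bX$ by the maximality of $k$.

Let $y$ be the component of $x$ orthogonal to $L_{b_0}$. Then $P=P_{b_0}$ depends only on $y$, and
$$\operatorname{dist}(b_0+tx,\Sigma)\ge t|y|-o(t).$$
By (2), $|y|^2P\Delta P\le cP^2$. If $k\ge2$, Lemma 2 in $k$ variables gives $c\ge2k$. If $k=1$, then $P$ is a multiple of $y^m$, and $c\ge m(m-1)\ge2$. In both cases $k<d$. So $\dim X\ge N-d+1$, and $X\setminus\Sigma$ is dense in $X$.

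Take $p\in X\setminus\Sigma$ close to $b_0$, and let $b$ be a point of $\Sigma$ nearest to $p$. Both points lie in $X$ and are close together, so $\xi=(p-b)/|p-b|$ is not orthogonal to $T_bX=L_b$. The open ball about $p$ of radius $|p-b|$ misses $\Sigma$. Therefore
$$\operatorname{dist}(b+tx,\Sigma)\ge t\,x\cdot\xi-O(t^2).$$
By (2), $\Delta P_b/P_b\le c/(x\cdot\xi)^2$ wherever $x\cdot\xi>0$ and $P_b\ne0$.

Translating $x$ along $L_b$ leaves the left side unchanged, and can make $x\cdot\xi$ arbitrarily large. Hence $P_b\Delta P_b\le0$ everywhere. By Lemma 2, $P_b$ is harmonic, a contradiction. ∎

Finally we measure smoothness in the variable $r$ or $1/r$, as in [1]. This admits the Coulomb cusp at the origin and covers the long distance limit. Put $z=r$ in the limit $r\to0$, and $z=1/r$ in the limit $r\to\infty$.

**Theorem 3.** *Let $u(r\omega)=r^\gamma v(z,\omega)$, with $\gamma\in\mathbb R$ and $v\in C^\infty([0,1)\times S^{N-1})$. Suppose that $v(0,\cdot)$ has no zero of infinite order. If $r^2V$ is bounded above as $z\to0$, then $r^2V$ extends to a smooth function of $(z,\omega)$ up to $z=0$.*

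*In particular, if $V=o(r^{-2})$, then uniformly in $\omega$*
$$V=O(r^{-1})\quad(r\to0),\qquad\text{respectively}\qquad V=O(r^{-3})\quad(r\to\infty).$$

*Proof.* Upper signs refer to $r\to0$ and lower signs to $r\to\infty$. For small $t\ge0$ put
$$u_t(y)=|y|^\gamma\,v\big(t|y|^{\pm1},\,y/|y|\big).$$
This is jointly smooth in $(t,y)$ for $y$ near the closure of $\mathcal A=\{1/2<|y|<2\}$. For $t>0$ its potential is $V_t(y)=t^{\pm2}V(t^{\pm1}y)$. Hence $u_t\Delta u_t\le Cu_t^2$, and by continuity this also holds for $t=0$.

Fix $y_0\in\overline{\mathcal A}$, and let $m$ be the order of $u_0$ at $y_0$, which is finite. The leading term there is harmonic, by (2) and Lemma 2. Rescale a small ball about $y_0$ to $B_1$. Using (R), we see that $u_t$ and $f=\Delta u_t$ satisfy (a) and (b) of Proposition 4 with $s=m+5/2$, uniformly for small $t$.

As in Proposition 6, we can fix $\rho\le\rho_0$ with $|\Delta u_0|\le\frac12\rho^{m-3/2}$ on $B_{2\rho}$. Then (c) holds for all small $t$. So $V_t$ is bounded near $y_0$, uniformly in $t$.

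By compactness, Corollary 5 applies to $u_t$ on $\mathcal A$, with constants independent of $t\in[0,t_0]$. In particular each $V_t$ is smooth.

It remains to prove smoothness in $t$. We show by induction on $j$ that if $h_t\in C^\infty(\mathcal A)$, and $g_t=u_th_t$ is a $C^j$ function of $t$ with values in $C^\infty(\mathcal A)$, then so is $h_t$. We use
$$u_{t'}(h_{t'}-h_t)=g_{t'}-g_t-(u_{t'}-u_t)h_t .$$
Together with (10), this proves the case $j=0$.

For $j\ge1$ it shows that the difference quotients of $h$ at $t$ are bounded in $C^\infty(\mathcal A)$, and hence relatively compact. Every limit $\dot h_t$ satisfies
$$u_t\dot h_t=\dot g_t-\dot u_th_t .$$
This determines $\dot h_t$, so the derivative exists. By the induction hypothesis the right side is $C^{j-1}$ in $t$, and therefore so is $\dot h_t$.

Take $g_t=\Delta u_t$ and restrict to $|y|=1$, where $V_t=r^2V$ and $t=z$. The last assertion follows from Taylor's theorem in $z$. ∎

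Thus both gaps of [1] hold for these eigenfunctions without spherical symmetry. A sign rule holds as well: if $r^2V$ is unbounded, then it is unbounded above.

## 5 Discussions

*The cone condition* cannot be dropped. We use the device of von Neumann and Wigner [13]. Put
$$g(t)=\int_1^t\tau^{-1/2}\cos^2\tau\,d\tau=\sqrt t+O(1),\qquad w(t)=e^{-g(t)}\cos t .$$
Then $w''/w=-1+g'^2-g''+2g'\tan t=-1+O(t^{-1/2})$. For any $\beta>0$, the function $u=r^{(\beta+2-N)/2}w(r^{-\beta})$ is smooth and vanishes to infinite order at $0$. Its potential is $-\beta^2r^{-2\beta-2}(1+o(1))$, which is attractive and singular.

*The smoothness* we assume is higher than the $C^2$ of [1], and without symmetry some increase is unavoidable. By (11), for $m\ge2$ and any $\nu>-2$, the $C^2$ functions $H_m(1\pm r^{\nu+2})$ have potentials of order $r^\nu$ and of either sign. For $0<\gamma<m-2$, the $C^2$ function $r^{-\gamma}H_m$ has an attractive inverse square potential. So both the gap and the sign rule fail for general $C^2$ eigenfunctions. Proposition 6 gives the exact trade between the smoothness of $u$, its order, and the regularity of $V$.

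*Reality* of the potential is also needed. With $\zeta=x_1+ix_2$, the polynomial $u=\zeta(1+\bar\zeta^2)$ has $V=8\bar\zeta/u$, which is bounded but discontinuous near $0$. A complex eigenfunction of a real potential is covered by taking its real or imaginary part. The fermion equation, left aside in [1], is not treated here.

## References

[1] M. Nishikawa, *Quantum Gravity with Minimal Assumptions*, arXiv preprint (February 2002).

[2] M. Nishikawa, *Renormalization and Essential Singularity*, hep-th/0110095; *On singular potential of the Schrödinger equation*, Mod. Phys. Lett. A **18** (2003) 1991.

[3] M. Rosenlicht, *Asymptotic solutions of $Y''=F(x)Y$*, J. Math. Anal. Appl. **189** (1995) 640.

[4] L. Bers, *Local behavior of solutions of general linear elliptic equations*, Comm. Pure Appl. Math. **8** (1955) 473.

[5] D. Jerison and C. E. Kenig, *Unique continuation and absence of positive eigenvalues for Schrödinger operators*, Ann. of Math. **121** (1985) 463.

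[6] M. Brelot and G. Choquet, *Polynômes harmoniques et polyharmoniques*, Second colloque sur les équations aux dérivées partielles, Bruxelles (1954) 45.

[7] B. H. Murdoch, *A theorem on harmonic functions*, J. London Math. Soc. **39** (1964) 581.

[8] A. Logunov and E. Malinnikova, *On ratios of harmonic functions*, Adv. Math. **274** (2015) 241.

[9] D. De Silva and O. Savin, *A note on higher regularity boundary Harnack inequality*, Discrete Contin. Dyn. Syst. **35** (2015) 6155.

[10] S. Vita, *Schauder estimates for ratios of elliptic solutions under zero set inclusion*, arXiv:2610.28077.

[11] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer (1998).

[12] S. Campanato, *Proprietà di una famiglia di spazi funzionali*, Ann. Scuola Norm. Sup. Pisa **18** (1964) 137.

[13] J. von Neumann and E. Wigner, *Über merkwürdige diskrete Eigenwerte*, Phys. Z. **30** (1929) 465.
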